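\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{repTheorem}[1]{\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title{Finite Shadowing, Shadowing and Inverse Limits of Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
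\maketitle

\begin{abstract}
Darji, Gon\c{c}alves and Sobottka represented maps with the finite shadowing property on complete ultrametric spaces as inverse limits of 1-step shifts. We determine all ultrametric spaces on which this representation can always be taken to satisfy the Mittag-Leffler Condition, that is, on which finite shadowing implies shadowing. We do so both for uniformly continuous and for continuous maps. We then remove the ultrametric hypothesis. For every continuous map of a Polish space, with any admissible metric, we characterize shadowing and finite shadowing by codings with inverse limits of 1-step shifts. These codings are one-to-one off a set of wandering points, so they preserve all invariant measures. For finite shadowing and nondegenerate maps we obtain a bijective representation. Counterexamples show that no such bijection exists for shadowing in general, and that conjugacy fails even on zero-dimensional complete metric spaces.
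\footnote{2020 {\em Mathematics Subject Classification:} 37B65, 37B10, 54E35.\\
{\em Keywords:} shadowing, finite shadowing, ultrametric spaces, inverse limits, Polish spaces.}
\end{abstract}

\tableofcontents

\section{Introduction}

Good and Meddaugh \cite{GM} proved that a map of a compact totally disconnected space has the shadowing property exactly when it is conjugate to a Mittag-Leffler inverse limit of shifts of finite type. Darji, Gon\c{c}alves and Sobottka \cite{DGS} took this to noncompact spaces, where finite shadowing is weaker than shadowing. Their main theorem \cite[Theorem~4.2.8]{DGS} says that a map with finite shadowing on a complete ultrametric space is conjugate to an inverse limit of 1-step shifts on countable alphabets. They deduce that a uniformly continuous map has shadowing if and only if it is uniformly conjugate to such a limit satisfying the Mittag-Leffler Condition.

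Peng \cite{Peng} has since shown that the conjugacy exists for every continuous map, and that for uniformly continuous maps the Mittag-Leffler Condition on the canonical inverse sequence alone characterizes shadowing. The dynamical information is therefore carried by the condition on the inverse sequence. This raises two questions. Which condition does finite shadowing give? And what remains true without an ultrametric?

Call an inverse sequence of 1-step shifts with symbol-by-symbol bonding maps a \emph{tower}. We first note that finite shadowing corresponds to the \emph{dense Mittag-Leffler Condition}, in which only the closures of the images are required to stabilize (Theorem~\ref{canonical}). It is harder to decide when the full condition follows. The abstract of the arXiv version of \cite{DGS} asserts it for all uniformly continuous maps of complete ultrametric spaces, while the body of that paper obtains it for uniformly locally compact spaces. Our main theorem gives the exact range. Following Beer \cite{Beer}, put
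\[
\nu(x)=\sup\{r\in[0,1]:\overline B(x,r)\text{ is compact}\},\qquad K=\{x:\nu(x)=0\}.
\]
The function $\nu$ is 1-Lipschitz, and $K$ is the set of points with no compact neighborhood. For $c>0$, a sequence $(p_j)$ is \emph{$c$-critical} if $d(p_i,p_j)\ge c$ for $i\ne j$ and $\nu(p_j)\to0$. It is \emph{critical} if it is $c$-critical for some $c$. We need the following isolation condition.
\begin{itemize}
\item[(I)] For every $c>0$ there is $\eta>0$ such that $\diam B(p_j,\eta)\to0$ for every $c$-critical sequence $(p_j)$.
\end{itemize}

\begin{repTheorem}{main}
For an ultrametric space $X$ the following are equivalent.
\begin{enumerate}
\item Every uniformly continuous map of $X$ with finite shadowing is uniformly conjugate to the limit of a Mittag-Leffler tower.
\item Every uniformly continuous map of $X$ with finite shadowing has shadowing.
\item $X$ is complete, $K$ is finite, and {\rm(I)} holds.
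\end{enumerate}
Moreover, every continuous map of $X$ with finite shadowing has shadowing if and only if $X$ is complete, $K$ is finite, and $X$ has no critical sequence.
\end{repTheorem}

Systems with finite shadowing but not shadowing were known on an incomplete subset of the line \cite[Example~2.3.4]{DGS}, among edge shifts of infinite graphs \cite{GU}, and among operators on Fr\'echet spaces \cite{BP}.

For the second question, conjugacy has to be weakened, since $X$ may be connected. A \emph{coding} is a uniformly continuous factor map from the limit of a tower through which fine pseudo-orbits lift (Definition~\ref{coding}). The next theorem assumes nothing about dimension, completeness of the metric, or uniform continuity of $f$.

\begin{repTheorem}{polish}
Let $X$ be a Polish space with any admissible metric and let $f:X\to X$ be continuous.
\begin{enumerate}
\item $f$ has shadowing if and only if it is coded by a tower with surjective bonding maps.
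\item $f$ has finite shadowing if and only if it is coded by a dense Mittag-Leffler tower.
\end{enumerate}
In both cases the coding can be chosen to map a closed invariant set $\Omega$ bijectively onto $X$, with Borel inverse, all points outside $\Omega$ being wandering. If $X$ is zero-dimensional, this bijection can be chosen to be a conjugacy.
\end{repTheorem}

The closest earlier result is Peng's theorem \cite[Theorem~A]{Peng} that a compact metric system with shadowing is a factor of an inverse limit of shifts of finite type with surjective bonding maps. Our construction is different and uses infinite alphabets even for compact $X$. The bijectivity on $\Omega$ makes this unavoidable (Section~\ref{measures}).

One would like to dispense with the wandering points. For finite shadowing, the hypothesis of \cite[Theorem~4.2.8]{DGS}, we can do so under a mild assumption. Call $f$ \emph{nondegenerate} if no iterate $f^i$, $i\ge0$, is constant on a nonempty open set, and no two iterates $f^i,f^j$ with $i\ne j$ agree on such a set. For example, every map with a dense orbit on a perfect space is nondegenerate.

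\begin{repTheorem}{bijective}
Let $f$ be a nondegenerate continuous map with finite shadowing on a Polish space $X$ with any admissible metric. Then there is a uniformly continuous equivariant bijection from the limit of a dense Mittag-Leffler tower onto $X$.
\end{repTheorem}

We do not know whether nondegeneracy can be omitted. Example~\ref{theta} shows that the analogous statement for shadowing and Mittag-Leffler towers is false, and that the bijection cannot in general be a homeomorphism, even when $X$ is complete and zero-dimensional. Example~\ref{zigzag} shows that one cannot have both a conjugacy and surjective bonding maps, even on a countable compact space.

Section~2 contains the basic facts on towers and on compact balls. The main theorem is proved in Section~3. Section~4 treats Polish spaces, and Section~5 gives applications.

All spaces are nonempty, separable and metrizable, and $0\in\N$. We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and $\U[x]$ for the cell of a partition $\U$ containing $x$. A \emph{$\delta$-pseudo-orbit} of $f$ is a finite or infinite sequence with $d(f(x_i),x_{i+1})<\delta$, and $z$ \emph{$\eps$-shadows} it if $d(f^i(z),x_i)<\eps$ for all $i$. The map has \emph{(finite) shadowing} if for every $\eps>0$ there is $\delta>0$ such that every infinite (finite) $\delta$-pseudo-orbit is $\eps$-shadowed.

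\section{Shadowing, Towers and Compact Balls}

\subsection{Towers of shifts}

A \emph{1-step shift} is the set of one-sided infinite paths in a countable directed graph, with the product topology and the shift map $\sigma$.

\begin{Definition}
A \emph{tower} is a sequence of 1-step shifts $\Sigma_n$ with bonding maps $\Sigma_{n+1}\to\Sigma_n$ that act symbol by symbol. It is \emph{Mittag-Leffler} if for each $n$ the image of $\Sigma_m$ in $\Sigma_n$ is the same for all large $m$. It is \emph{dense Mittag-Leffler} if this holds for the closures of the images.
\end{Definition}

The second condition is the usual topological variant of the first; compare \cite[$0_{\rm III}$, 13.2.4]{EGA}. We write $\Sigma$ for the inverse limit and $\xi_{n,j}$ for the $j$th symbol of $\xi\in\Sigma$ at level $n$. Put $\xi\sim_n^L\zeta$ if $\xi_{n,j}=\zeta_{n,j}$ for $j<L$, and abbreviate $\sim_n^1$ to $\sim_n$. These relations form a base for the uniformity of the product ultrametric on $\Sigma$.

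\begin{Lemma}\label{tower}
Consider a (dense) Mittag-Leffler tower. For each $n$ there is $m\ge n$ such that, for every $L\ge1$ and every infinite (finite) sequence in $\Sigma$ with $\sigma\xi^i\sim_m^L\xi^{i+1}$, some $\zeta\in\Sigma$ satisfies $\sigma^i\zeta\sim_n^L\xi^i$ for all $i$. In particular, $\Sigma$ has (finite) shadowing.
\end{Lemma}

\begin{proof}
Let $T_n\subseteq\Sigma_n$ be the stable image, or its closure in the dense case, and let it be attained at level $m$. In the first case the maps $T_{k+1}\to T_k$ are onto, so $\Sigma$ projects onto $T_n$. In the second case they have dense range. The limit of a sequence of complete metric spaces and uniformly continuous maps with dense range has dense projections \cite[II, \S3.5]{Bourbaki}, so $\Sigma$ projects densely into $T_n$.

Extend a finite sequence $(\xi^i)$ by a true orbit and put $w_i=\xi^i_{m,0}$. Then $\xi^i_{m,j}=w_{i+j}$ for $j\le L$, so $w\in\Sigma_m$. Take $\zeta$ whose $n$th level is the image of $w$, or in the dense case agrees with it on a long enough initial block.
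\end{proof}

\begin{Definition}\label{coding}
A \emph{coding} of $f:X\to X$ by a tower is a surjection $\pi:\Sigma\to X$ with $\pi\sigma=f\pi$ such that:
\begin{itemize}
\item[{\rm(C1)}] for every $\eps>0$ there is $n$ such that $\xi\sim_n\zeta$ implies $d(\pi\xi,\pi\zeta)<\eps$;
\item[{\rm(C2)}] for every $m$ there is $\delta>0$ such that every infinite $\delta$-pseudo-orbit has the form $(\pi\xi^i)$ with $\sigma\xi^i\sim_m\xi^{i+1}$.
\end{itemize}
\end{Definition}

Condition (C2) is a version of the lifting of pseudo-orbits studied in \cite{GM}.

\begin{Proposition}\label{converse}
A map coded by a (dense) Mittag-Leffler tower has (finite) shadowing.
\end{Proposition}

\begin{proof}
Given $\eps$, take $n$ from (C1), $m$ from Lemma~\ref{tower} and $\delta$ from (C2). Lift a $\delta$-pseudo-orbit, after extending it by a true orbit if it is finite. The lemma with $L=1$ gives $\zeta$ such that $\pi\zeta$ $\eps$-shadows the original sequence.
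\end{proof}

As in \cite{DGS}, a \emph{tame defining sequence} is a refining sequence of countable clopen partitions $\U_n$, with mesh tending to $0$, such that distinct cells of $\U_n$ are at least some $\rho_n>0$ apart. It is \emph{complete} if every nested sequence of cells $U_n\in\U_n$ has a common point. In a complete ultrametric space, partitions into balls give such a sequence. The \emph{canonical tower} of $f$ consists of the shifts
\[
\mathcal{PO}(\U_n)=\{w\in\U_n^\N: f(w_i)\cap w_{i+1}\neq\emptyset\text{ for all }i\},
\]
bonded by inclusion of cells. For uniformly continuous $f$, the statement on shadowing in the next theorem is due to \cite{DGS,Peng}.

\begin{Theorem}\label{canonical}
Let $X$ have a complete tame defining sequence. A continuous map $f$ has (finite) shadowing if and only if its canonical tower is (dense) Mittag-Leffler. A uniformly continuous map has (finite) shadowing if and only if it is uniformly conjugate to the limit of a (dense) Mittag-Leffler tower.
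\end{Theorem}

\begin{proof}
A point $\xi$ of the canonical limit determines points $x_i\in\bigcap_n\xi_{n,i}$, and $f(x_i)=x_{i+1}$ by continuity. So, as in \cite{Peng}, $\pi\xi=x_0$ is a bijection whose inverse assigns to each point its itineraries. By tameness $\pi$ is a coding, and $\pi^{-1}$ is uniformly continuous if $f$ is.

Suppose $f$ has (finite) shadowing. Given $n$, choose $\delta$ for $\eps=\rho_n$, and $m\ge n$ such that $\U_m$ has mesh less than $\delta$. For $w\in\mathcal{PO}(\U_m)$, any points $x_i\in w_i\cap f^{-1}(w_{i+1})$ form a $\delta$-pseudo-orbit. Hence the image of $w$ at level $n$ is an itinerary (a limit of itineraries). Since itineraries lie in the image of every level, the tower is (dense) Mittag-Leffler. The converses follow from Proposition~\ref{converse} and Lemma~\ref{tower}.
\end{proof}

\subsection{Pseudo-orbits that meet a compact ball}

In a complete space, one visit to a compact ball is enough to shadow an infinite pseudo-orbit. The proof combines the compactness argument of \cite[Proposition~2.3.2]{DGS} with the iteration familiar from the open mapping theorem.

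\begin{Lemma}\label{visit}
Let $X$ be complete and let $f$ be continuous with finite shadowing. For every $r>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit $(x_i)$ with $\nu(x_t)>r$ for some $t$ is $r$-shadowed.
\end{Lemma}

\begin{proof}
Let $\eps_k=2^{-k-2}r$, choose $\delta_k\le\eps_k$ by finite shadowing for $\eps_k$, and put $\delta=\delta_0$. Starting from $x^0=(x_i)$, we construct $\delta_k$-pseudo-orbits $x^k$ with $\sup_i d(x^{k+1}_i,x^k_i)\le\eps_k$.

For $L\ge t$ let $z_L$ $\eps_k$-shadow $x^k_0,\dots,x^k_L$. The points $f^t(z_L)$ lie in the compact ball $\overline B(x_t,r)$, so they have a cluster point $y$. By continuity $d(f^j(y),x^k_{t+j})\le\eps_k$ for all $j$. Choose $L$ with $d(f^t(z_L),y)<\delta_{k+1}$ and put
\[
x^{k+1}=(z_L,\dots,f^{t-1}(z_L),y,f(y),\dots).
\]
The sequences $x^k$ converge uniformly. The limit is an orbit, and it stays within $r/2$ of $(x_i)$.
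\end{proof}

\begin{Proposition}\label{suffcont}
Let $X$ be a complete metric space with $K$ finite and no critical sequence. Then every continuous map with finite shadowing has shadowing.
\end{Proposition}

\begin{proof}
Given $\eps$, choose $s\in(0,\eps)$ so small that, for $p,q\in K$, the inequalities $d(x,p)<s$, $d(x',q)<s$ and $d(f(x),x')<s$ force $f(p)=q$. A sequence with $\nu\to0$ has no uniformly separated subsequence, so it clusters at a point of $K$. Hence there is $r\in(0,\eps)$ with $\nu>r$ outside the $s$-neighborhood of $K$. Take $\delta\le s$ from Lemma~\ref{visit}. If the lemma does not apply to a $\delta$-pseudo-orbit $(x_i)$, then $d(x_i,p_i)<s$ for some $p_i\in K$, and $(p_i)$ is an orbit.
\end{proof}

\section{Finite Shadowing and Shadowing in Ultrametric Spaces}

\subsection{Uniformly continuous maps}

\begin{Theorem}\label{suffunif}
Let $X$ be a complete ultrametric space such that $K$ is finite and {\rm(I)} holds. Then every uniformly continuous map $f$ with finite shadowing has shadowing.
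\end{Theorem}

\begin{proof}
Suppose that for some $r_1>0$ there are arbitrarily fine pseudo-orbits that are not $r_1$-shadowed. Choose $r_1>r_2>\cdots\to0$ as follows, where $\U_n$ is the partition into open $r_n$-balls and $\U_0=\{X\}$. For each $n\ge1$:
\begin{itemize}
\item[(a)] $f$ maps each cell of $\U_{n+1}$ into a cell of $\U_n$;
\item[(b)] finite $r_{n+1}$-pseudo-orbits are $r_n$-shadowed;
\item[(c)] (I) holds with $c=r_n$ and $\eta=r_{n+1}$.
\end{itemize}
We pass to an ultrapower by a nonprincipal ultrafilter on $\N$, and use transfer and countable saturation \cite{Goldblatt}. Elements of $X$ and $\N$ are \emph{standard}, elements of ${}^*\N$ are \emph{times}, and $x\approx y$ means that $d(x,y)$ is infinitesimal. We omit the star from $f$, $d$ and $\nu$.

There is an internal sequence $(x_i)_{i\in{}^*\N}$ with $f(x_i)\approx x_{i+1}$ that no point of ${}^*X$ $r_1$-shadows. By Lemma~\ref{visit}, $\nu(x_i)$ is infinitesimal for every $i$. By finite shadowing, any hyperfinite pseudo-orbit with infinitesimal jumps is shadowed with infinitesimal error. Consequently:
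\begin{itemize}
\item[(S)] there is no time $s$ such that every $y\approx x_s$ $r_1$-shadows $(x_i)_{i\ge s}$.
\end{itemize}
Let $U_n(i)$ be the cell of ${}^*\U_n$ containing $x_i$. Define the \emph{depth}
\[
D(i)=\sup\{n\in\N: U_n(i)\text{ contains a standard point}\}\in\N\cup\{\infty\}.
\]
This function is external, and ``bounded'' will mean bounded by a standard integer. By completeness, $D(i)=\infty$ exactly when $x_i$ is infinitely close to a standard point, which then lies in $K$. Moreover,
\begin{equation}\label{small}
D(i)<n\quad\Longrightarrow\quad \diam U_{n+1}(i)\text{ is infinitesimal}\qquad(n\in\N).
\end{equation}
Indeed, $x_i$ is then at distance at least $r_n$ from every standard point. If the diameter exceeded a standard $\rho>0$, transfer would let us choose, one point at a time, an $r_n$-critical sequence in $X$ with $\diam B(p_j,r_{n+1})>\rho$. This contradicts (c).

\medskip\noindent
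{\bf Step 1.} {\em There are times $s_k$, $k\in\N$, with $s_k<s_{k+1}$, such that $D$ is finite-valued and unbounded on each $J_k=[s_k,s_{k+1}]$.}

If $D$ were always infinite, we would have $x_i\approx p_i\in K$ for all $i$. As $K$ is finite, $(p_i)$ would be an internal orbit shadowing $(x_i)$. So some time has finite depth. It suffices to show that, whenever $D(s)<\infty$, the depth is finite-valued and unbounded on some interval $[s,t]$.

Suppose $D<m$ on $[s,\tau)$ for some $m\in\N$, and let $y\approx x_s$. Then
\begin{equation}\label{follow}
f^{i-s}(y)\approx x_i\qquad(s\le i\le\tau).
\end{equation}
This follows by internal induction on the statement $f^{i-s}(y)\in U_{m+1}(i)$, using \eqref{small} and uniform continuity. By (S), $D$ is therefore unbounded on $\{i:i\ge s\}$.

Put $n=D(s)+2$. Then $U_n(s)$ has infinitesimal diameter, and $U_{n+1}(s)$ misses $K$. If $U_{n+1}(i)$ misses $K$ for all $i\ge s$, then $D(i)$ is finite for these $i$. In that case $t$ exists, because every countable set of times has an upper bound in ${}^*\N$.

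Otherwise, let $\tau>s$ be the first time at which $U_{n+1}(\tau)$ contains a point $p\in K$. Then $D$ is finite-valued on $[s,\tau-1]$. Suppose it is bounded there. Let $y_0,\dots,y_l$ be a standard finite $r_{n+1}$-pseudo-orbit with $y_0\in\U_{n+1}[p]$. By (b), some $y$ $r_n$-shadows $x_s,\dots,x_{\tau-1},y_0,\dots,y_l$. Then $y\approx x_s$, so \eqref{follow} and the uniform continuity of $f^l$ give $d(y_l,f^l(x_\tau))<r_n$. This also applies to the orbit of $p$, and hence $d(y_l,f^l(p))<r_n$.

Thus $p$ $r_n$-shadows every $r_{n+1}$-pseudo-orbit starting in $\U_{n+1}[p]$. By transfer, it $r_n$-shadows both $(x_i)_{i\ge\tau}$ and the orbit of every point infinitely close to $x_\tau$. This contradicts (S), so $t=\tau-1$ works.

\medskip\noindent
{\bf Step 2.} {\em There are standard $k,b\ge1$ such that, for standard $n\ge b$,}
\begin{equation}\label{persist}
i\ge s_k,\quad D(i)\ge n+1\quad\Longrightarrow\quad D(i+j)\ge n\text{ for all }j\in\N.
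\end{equation}

Say that a standard cell $V\in\U_a$, $a\ge1$, \emph{leads to} the time $i$ if $f^l(y)\approx x_i$ for some $y\in{}^*V$ and $l\in{}^*\N$. By shadowing with infinitesimal error, it then leads to all later times. Suppose that $V$ leads to $i$, $n\ge a$ and $D(i)\ge n+1$. Since $U_{n+1}(i)$ is the extension of a standard cell, transfer gives \emph{standard} $z\in V$ and $l\in\N$ with $f^l(z)\in U_{n+1}(i)$. Applying (b) to $z,\dots,f^{l-1}(z),x_i,\dots,x_t$, we find for each time $t\ge i$ a point
\begin{equation}\label{reach}
y\in{}^*(\U_n[z])\subseteq{}^*V\quad\text{with}\quad f^{\,l+t-i}(y)\in U_n(t).
\end{equation}

The distance from $x_i$ to $K$ has a positive standard lower bound on the hyperfinite set $J_0$, while $D$ is unbounded there. So some standard cell $V_1$ disjoint from $K$ leads to $s_1$. Given a cell $V_k$ leading to $s_k$, choose $n\ge D(s_{k+1})+2$ larger than the level of $V_k$, and $i\in J_k$ with $D(i)\ge n+1$. By \eqref{small} and \eqref{reach} with $t=s_{k+1}$, the cell $V_{k+1}=\U_n[z]\subseteq V_k$ leads to $s_{k+1}$.

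These cells shrink to a point outside $K$, so some $V_k$ is compact. Let $b$ be its level, and use \eqref{reach} with $V=V_k$ and $t=i+j$. By compactness $y$ is infinitely close to a standard point, and hence so is $f^{l+j}(y)$. This proves \eqref{persist}.

\medskip\noindent
{\bf Step 3.} {\em For standard $n\ge1$, let $L_n$ be the internal set $\{i:U_{n+1}(i)\ne U_{n+2}(i)\}$. Then $D\ge n$ on $L_n$. If $D(i)\ge n+1$, then $i+j\in L_n$ for some $j\in\N$.}

The first assertion follows from \eqref{small}. Suppose the second fails, and take a standard $z\in U_{n+1}(i)$. By (a) and induction, $f^j(z)\in U_{n+1}(i+j)$ and $\U_{n+1}[f^j(z)]=\U_{n+2}[f^j(z)]$ for all $j\in\N$. By (a) again, $z$ $r_{n+1}$-shadows every $r_{n+1}$-pseudo-orbit starting in $\U_{n+1}[z]$. After transfer, this contradicts (S).

\medskip\noindent
{\bf Step 4.} Fix $k,b$ from Step~2 and put $J=J_k$. We construct internal sets $J=A_0\supseteq A_1\supseteq\cdots$ and standard numbers $N_m$ such that:
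\begin{itemize}
\item $D\ge m$ on $A_m$;
\item if $i\in J$ and $D(i)\ge N_m$, then $i+j\in A_m$ for some $j\in\N$.
\end{itemize}
Start with $N_0=\max\{b,D(s_{k+1})\}+1$. Given $A_m$ and $N_m$, put $n=\max\{N_0,N_m,m+2\}$. For $i\in L_n\cap J$, let $e(i)$ be the first time in $A_m$ that is at least $i$. Since $D(i)\ge n$, this time exists and $e(i)-i$ is standard. By \eqref{persist}, $D(e(i))\ge n-1\ge m+1$. Define
\[
A_{m+1}=e(L_n\cap J),\qquad N_{m+1}=n+1.
\]
Suppose $i\in J$ and $D(i)\ge n+1$. All times $i+j$, $j\in\N$, have depth at least $n>D(s_{k+1})$. None of them equals $s_{k+1}$, so they all lie in $J$. One of them lies in $L_n$ by Step~3, and this gives the second property.

Each $A_m$ is nonempty because $D$ is unbounded on $J$. By countable saturation the $A_m$ have a common point. It is a time of infinite depth in $J$, contrary to Step~1.
\end{proof}

\subsection{Maps with finite shadowing but not shadowing}

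All conditions in the main theorem are invariant under uniform equivalence of metrics. In this subsection we may therefore assume that the ultrametric takes values in $\{0\}\cup\{2^{-n}:n\in\N\}$. Let $\B_n$ be the partition into closed balls of radius $2^{-n}$. A ball of $\B_n$ \emph{splits} if it is not a ball of $\B_{n+1}$.

We use five models. Each is a countable set $Y$ with a map $g$ and refining partitions $\V_n$, $n\ge1$. A point is \emph{$n$-single} if it forms a cell of $\V_n$. An \emph{$n$-chain} is a sequence with $y_{i+1}\in\V_n[g(y_i)]$.

\begin{itemize}
\item[$Y_0$:] The set is $\N$, with $g(k)=\max\{k-1,0\}$. Let $\mathcal E_n^P$ consist of the singletons $\{k\}$, $k<n$, and the residue classes modulo $P$ in $[n,\infty)$. Put $\V_n=\mathcal E_n^1$.
\item[$Y_1$:] The set is $\{y_{j,k}:j\ge1,\ k\ge0\}$, and $g$ acts on $k$ as in $Y_0$. In $\V_n$, row $j$ is divided into singletons if $j\le n$, and by $\mathcal E_n^1$ if $j>n$.
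\item[$Y_2$:] As $Y_1$, but each row $j>n$ is divided by $\mathcal E_n^j$.
\item[$Y_3$:] Let $H=\{\infty\}\cup\{(j,k)\in\N^2:j\le k\}$ and $W_n=\{\infty\}\cup\{(j,k)\in H:j\ge n\}$. Take disjoint copies $H_l$ of $H$ and $G_l$ of $H\setminus W_{l+1}$, for $l\in\N$. The map $g$ is the inclusion $G_l\to H_l$ and the identity $H_{l+1}\to H_l$. On $H_0$ it fixes $\infty$ and $(0,0)$, and otherwise
\[
g(j,k)=(\min\{j,k-1\},\,k-1).
\]
The nonsingleton cells of $\V_n$ are the copies of $W_n$ in $H_l$ for $l<n$, and the sets $H_l$ and $G_l$ for $l\ge n$.
\item[$Y_4$:] Add to $Y_3$ two points $p,q$ with $g(q)=g(p)=p$. In $\V_n$, replace the cells $H_l,G_l$, $l\ge n$, by the two cells $\{p\}\cup\bigcup_{l\ge n}H_l$ and $\{q\}\cup\bigcup_{l\ge n}G_l$.
\end{itemize}

A \emph{copy} of a model is a closed subset of $X$, identified with $Y$, on which $(\V_n)$ is a tame defining sequence. For $Y_1,\dots,Y_4$ closedness is automatic, since $(\V_n)$ is complete.

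\begin{Lemma}\label{models}
On a copy of any of these models, $g$ is uniformly continuous and has finite shadowing but not shadowing.
\end{Lemma}

\begin{proof}
The map $g$ sends cells of $\V_{n+1}$ into cells of $\V_n$, so it is uniformly continuous. It also sends $n$-single points to $n$-single points. We show that every finite $n$-chain has the $\V_n$-itinerary of an orbit. Prolong the chain, if necessary, so that it reaches an $n$-single point, first at time $t$. From then on it is an orbit, so we may assume $t>0$.

In $Y_0,Y_1,Y_2$ the chain stays in one row. Its $k$-coordinate is $n$ at time $t-1$, and its residue decreases by one at each step. The point of that row with $k=n+t-1$ has the required itinerary.

In $Y_3,Y_4$ there are two ways to reach an $n$-single point. The chain may pass from $H_n$ to a point $(j,k)\in H_{n-1}$ with $j<n$. Then we start from a copy of $(j,k)$ in the initial cell. Or it may pass from $(n,n)\in H_0$ to $(n-1,n-1)$, after $\tau$ terms in $H_0$. Then we start from a copy of $(n,n+\tau-1)$. These points are present in $G_l$ whenever $l\ge n$. In $Y_4$, the index $l$ of the starting copy is chosen to match the time spent in the cell of $p$.

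Finally, for every $n$ there is an infinite $n$-chain whose $\V_1$-itinerary belongs to no orbit. In $Y_0,Y_1,Y_2$, repeat $n+P,\dots,n+1$ periodically in a row divided by $\mathcal E_n^P$; every orbit, by contrast, reaches $k=0$. In $Y_3,Y_4$, start in $G_n$ and continue with the orbit of $\infty\in H_n$. Every orbit from the same cell of $\V_1$ ends at $(0,0)\in H_0$ or at $p$.
\end{proof}

To extend $g$ we use a nearest-point retraction, of the kind considered in \cite{BDHM}, whose values off $Y$ are isolated points of $Y$.

\begin{Lemma}\label{extend}
Suppose $X$ contains a copy $Y$ of a model such that:
\begin{itemize}
\item[{\rm(E)}] for every large $n$ there is $M$ such that each splitting ball of $\B_n$ that meets $Y$ contains an $M$-single point.
\end{itemize}
Then some uniformly continuous map of $X$ has finite shadowing but not shadowing. Condition {\rm(E)} is automatic for $Y_0$, $Y_1$ and $Y_4$.
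\end{Lemma}

\begin{proof}
Let (E) hold for $n\ge n_0$, and fix one such point in each of these balls. Define $R:X\to Y$ to be the identity on $Y$. If $\B_{n_0}[x]$ misses $Y$, let $R(x)$ be a fixed $1$-single point. For any other $x\notin Y$, the last ball $\B_n[x]$ that meets $Y$ splits; let $R(x)$ be the point fixed in it.

For each $m\ge n_0$ there is then $s_m>0$ with the following property. If $B\in\B_m$ meets $Y$, then $R(B)\subseteq B$. Otherwise $R$ is constant on $B$, and its value is at distance at least $s_m$ from the rest of $Y$. In particular $f=gR$ is uniformly continuous. If $x$ follows a pseudo-orbit in $Y$ to within $2^{-m}$, then so does $R(x)$. Hence $f$ does not have shadowing.

Given $m\ge n_0$, choose $l\ge m$ such that finite pseudo-orbits of $g$ with jumps at most $2^{-l}$ are $\min\{s_m,2^{-m}\}$-shadowed. Let $(x_i)$ be a finite pseudo-orbit of $f$ with such jumps. For $i\ge1$, the points $x_i$, $gR(x_{i-1})$ and $R(x_i)$ lie in one ball of $\B_l$. So $(R(x_i))$ is shadowed with that precision by some $z\in Y$. If $\B_m[x_0]$ meets $Y$, then $z$ follows $(x_i)$ to within $2^{-m}$. Otherwise $z=R(x_0)$, and $x_0$ follows $(x_i)$ to within $2^{-m}$.

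For the last assertion, fix $n$. For large $M$, each ball of $\B_n$ meeting $Y$ contains a cell of $\V_M$. In $Y_0,Y_1,Y_4$ every such cell contains an $(M+1)$-single point.
\end{proof}

\begin{Proposition}\label{necunif}
If the ultrametric space $X$ is incomplete, or {\rm(I)} fails, or $K$ is infinite, then some uniformly continuous map of $X$ has finite shadowing but not shadowing.
\end{Proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{extend}. A nonconvergent Cauchy sequence of distinct points is a copy of $Y_0$. So assume that $X$ is complete. Then every noncompact ball contains an infinite uniformly discrete set.

\smallskip
\emph{Suppose that {\rm(I)} fails for $c$.} Put $S(p)=\{n:\B_n[p]\text{ splits}\}$. Thus $n\in S(p)$ means that some point is at distance $2^{-n}$ from $p$. Let $\mathcal S$ consist of the sets $S\subseteq\N$ such that, for every $N$, infinitely many open $c$-balls contain a point $p$ with
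\[
\nu(p)<2^{-N},\qquad S(p)\cap[0,N]=S\cap[0,N].
\]
This is a closed subset of $2^\N$. For every $N$, the failure of (I) gives a $c$-critical sequence for which all the sets $S(p_j)$ contain a common $n>N$. Any cluster point of these sets belongs to $\mathcal S$. Hence $\bigcup\mathcal S$ is infinite.

Suppose first that some $S\in\mathcal S$ is infinite. Take $e_0<e_1<\cdots$ in $S$ with $2^{-e_0}<c$. Choose points $p_j$ in distinct open $c$-balls, with $\nu(p_j)<2^{-e_j}$ and $e_0,\dots,e_j\in S(p_j)$. For $k<j$, take $y_{j,k}$ at distance $2^{-e_k}$ from $p_j$. Let $y_{j,k}$, $k\ge j$, enumerate an infinite uniformly discrete subset of $\B_{e_j}[p_j]$. The cells of $\V_n$ are uniformly separated and have diameter at most $2^{-e_n}$. So this is a copy of $Y_1$.

Now suppose that all members of $\mathcal S$ are finite. Choose a convergent sequence $S_m\in\mathcal S$ such that $e_m=\max S_m$ increases strictly and $2^{-e_0}<c$. Its limit is finite, so every large $n$ belongs to only finitely many $S_m$. For $0\le m<j$, choose points $p_{j,m}$ in distinct open $c$-balls with
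\[
\nu(p_{j,m})<2^{-e_j},\qquad S(p_{j,m})\cap[0,e_j]=S_m.
\]
Take $y_{j,m}$ at distance $2^{-e_m}$ from $p_{j,m}$. Let $y_{j,m+lj}$, $l\ge1$, enumerate an infinite uniformly discrete subset of $\B_{e_j}[p_{j,m}]$. As before, this is a copy of $Y_2$.

To check (E), let $n$ be large, and choose $M$ with $e_M\ge n$ and $n\notin S_m$ for $m\ge M$. Suppose a splitting ball of $\B_n$ contains a point $y_{j,k}$ that is not $M$-single. Then $j>M$ and $k\ge M$, so the ball contains $p_{j,m}$, where $m\equiv k \pmod j$. Thus $n\in S_m$, which gives $m<M$ and $n\le e_m$. The ball therefore contains the $M$-single point $y_{j,m}$.

\smallskip
\emph{Suppose that {\rm(I)} holds and $K$ is infinite.} In any ball about $z\in K$ we can choose infinite uniformly discrete sets $E_0,E_1,\dots$, each at positive distance from $z$, with $E_{j+1}\subseteq B(z,d(z,E_j)/2)$. Identifying $z$ with $\infty$ and $E_j$ with $\{(j,k):k\ge j\}$ places $H$ in that ball. For $G_l$ we may use any one of the sets $E_j$.

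If $K$ is compact, take distinct points $p,q,z_0,z_1,\dots$ of $K$ with $z_l\to p$. Take disjoint balls about $q$ and the $z_l$ that miss $p$. Place $H_l$ at $z_l$, and let $G_l$ be the set $E_l$ constructed at $q$. This is a copy of $Y_4$.

If $K$ is not compact, it contains a critical sequence $(z_i)$. By (I), for some $\eta$ the balls $B(z_i,\eta)$ are disjoint and their diameters tend to $0$. Placing the sets $H_l,G_l$ in distinct balls of this family gives a copy of $Y_3$. If $2^{-n}<\eta$, the splitting balls of $\B_n$ have diameter $2^{-n}$, so together they meet only finitely many of the sets $H_l,G_l$. For large $M$, each of them that meets $Y$ thus contains an $M$-single point or a copy of $W_M$ in some $H_l$ with $l<M$. In either case it contains an $(M+1)$-single point, so (E) holds.
\end{proof}

\begin{Proposition}\label{neccont}
If a complete ultrametric space has a critical sequence, then it has a continuous map with finite shadowing but not shadowing.
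\end{Proposition}

\begin{proof}
A noncompact ball is not totally bounded. It therefore contains a ball of some $\B_m$ that is the union of infinitely many balls of $\B_{m+1}$. From a $c$-critical sequence we obtain a point $z$ and balls $B_j\in\B_{m_j}$, with $m_j\to\infty$, all at mutual distance at least $c$, where $B_j$ is the disjoint union of balls $B_{j,k}\in\B_{m_j+1}$, $k\in\N$. Pick $y_{j,k}\in B_{j,k}$. Let $f=y_{j,k}$ on $B_{j,k+1}$, and $f=z$ elsewhere. This map is locally constant. Every orbit ends at $z$, while the constant sequences at the points $y_{j,1}$ are arbitrarily fine pseudo-orbits. So shadowing fails.

Let $2^{-m}<c$, and consider a finite pseudo-orbit with jumps at most $2^{-m}$. On a ball of $\B_m$ containing no $B_j$, the map is constant, with value in another such ball. A pseudo-orbit starting there has the $\B_m$-itinerary of its first point. One starting in a ball containing $B_j$ has its first $t$ terms in that ball, for some $t\ge1$, and all others in $\B_m[z]$. It has the itinerary of $y_{j,t-1}$.
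\end{proof}

\subsection{The classification}

\begin{Theorem}\label{main}
For an ultrametric space $X$ the following are equivalent.
\begin{enumerate}
\item Every uniformly continuous map of $X$ with finite shadowing is uniformly conjugate to the limit of a Mittag-Leffler tower.
\item Every uniformly continuous map of $X$ with finite shadowing has shadowing.
\item $X$ is complete, $K$ is finite, and {\rm(I)} holds.
\end{enumerate}
Moreover, every continuous map of $X$ with finite shadowing has shadowing if and only if $X$ is complete, $K$ is finite, and $X$ has no critical sequence.
\end{Theorem}

\begin{proof}
Lemma~\ref{tower} gives (i)$\Rightarrow$(ii), and Proposition~\ref{necunif} gives (ii)$\Rightarrow$(iii). Theorems~\ref{suffunif} and~\ref{canonical} give (iii)$\Rightarrow$(i). The last statement follows from Propositions~\ref{suffcont}, \ref{necunif} and~\ref{neccont}.
\end{proof}

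\section{Inverse Limits and Shadowing in Polish Spaces}

\subsection{Codings}

Call a refining sequence of countable partitions into nonempty Borel sets \emph{complete} if every nested sequence of cells, one from each partition, meets in exactly one point.

\begin{Lemma}\label{borel}
Let $Z$ be a nonempty Borel subset of a Polish space. Any sequence of countable Borel partitions of $Z$ is refined, term by term, by a complete sequence. If $Z$ is Polish and zero-dimensional and the given partitions are clopen, the new ones can be clopen.
\end{Lemma}

\begin{proof}
Countably many Borel sets can be made clopen in a finer zero-dimensional Polish topology with the same Borel sets \cite[\S13.A]{Kechris}. This reduces the first assertion to the second. For the second, refine successively by clopen partitions whose mesh in a complete metric tends to $0$.
\end{proof}

\begin{Theorem}\label{polish}
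Let $X$ be a Polish space with any admissible metric and let $f:X\to X$ be continuous.
\begin{enumerate}
\item $f$ has shadowing if and only if it is coded by a tower with surjective bonding maps.
\item $f$ has finite shadowing if and only if it is coded by a dense Mittag-Leffler tower.
\end{enumerate}
In both cases the coding can be chosen to map a closed invariant set $\Omega$ bijectively onto $X$, with Borel inverse, all points outside $\Omega$ being wandering. If $X$ is zero-dimensional, this bijection can be chosen to be a conjugacy.
\end{Theorem}

\begin{proof}
By Proposition~\ref{converse}, we need only construct the coding when $f$ has (finite) shadowing. Put $\delta_0=1$. For $n\ge1$, choose $0<\delta_n\le\delta_{n-1}/2$ such that infinite (finite) $3\delta_n$-pseudo-orbits are $\delta_{n-1}/2$-shadowed. Take a complete sequence of partitions $\PP_n$ of $X$ with mesh at most $\delta_n$, clopen if $X$ is zero-dimensional. Let $\Gamma_n\subseteq\PP_n^\N$ be the 1-step shift in which $UV$ is allowed when
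\[
d(y,U)<\delta_n\quad\text{and}\quad d(f(y),V)<\delta_n\quad\text{for some }y\in X.
\]
Inclusion of cells makes $(\Gamma_n)$ a tower. It has three properties.
\begin{itemize}
\item[(G1)] If $w\in\PP_n^\N$ and $d(f^i(x),w_i)<\delta_n$ for all $i$, then $w\in\Gamma_n$.
\item[(G2)] For $w\in\Gamma_n$ there is $x$ with $d(f^i(x),w_i)<\delta_{n-1}$ for all $i$ (for all $i$ up to any prescribed $L$).
\item[(G3)] The limit $\Omega$ of $(\Gamma_n)$ consists exactly of the itineraries of points.
\end{itemize}
Property (G1) is immediate. For (G2), the points witnessing the transitions of $w$ form a $3\delta_n$-pseudo-orbit. For (G3), a point $\xi\in\Omega$ determines points $x_i\in\bigcap_n\xi_{n,i}$. Witnesses of its $i$th transitions converge to $x_i$, and their images converge to $x_{i+1}$. So $f(x_i)=x_{i+1}$.

We now add wandering points that realize the other paths. Let
\[
Z_n=\{(w,x)\in\Gamma_n\times X: d(f^i(x),w_i)<\delta_{n-1}\text{ for all }i\}.
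\]
Choose a complete sequence $(\mathcal R_{n,j})_j$ on $Z_n$ such that, on each cell of $\mathcal R_{n,j}$ and for each $i\le j$, the symbol $w_i$ is constant and $f^i(x)$ varies by at most $\delta_j$. For $m>n$, let $T_{n,m}$ be the 1-step shift with symbols $(k,R)$, where $k\in\N$ and $R\in\mathcal R_{n,k+m}$, and transitions $(k,R)\to(k+1,R')$ for $R'\subseteq R$. By completeness its points correspond to the triples $(w,x,k)\in Z_n\times\N$, and the shift increases $k$ by one. Put
\[
\Sigma_m=\Gamma_m\sqcup\bigsqcup_{1\le n<m}T_{n,m},
\]
with disjoint alphabets. The bonding map $\Sigma_{m+1}\to\Sigma_m$ is given by inclusion of cells on $\Gamma_{m+1}$ and on $T_{n,m+1}$ for $n<m$. It sends $T_{m,m+1}$ into $\Gamma_m$ by replacing $(k,R)$ with the value of $w_k$ on $R$. Thus
\[
\Sigma=\Omega\sqcup\bigsqcup_{n\ge1}(Z_n\times\N).
\]
Let $\pi$ send the itinerary of $x$ to $x$, and put $\pi(w,x,k)=f^k(x)$. Then $\pi\sigma=f\pi$. The itinerary map $X\to\Omega$ is Borel, and it is continuous if the $\PP_n$ are clopen. Each set $Z_n\times\{k\}$ is open and disjoint from its forward images. Hence $\Omega$ is closed and all other points wander.

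To check (C1), let $\xi\sim_m\zeta$. If their common symbol is $U\in\PP_m$, then $\pi\xi$ and $\pi\zeta$ lie within $\delta_{m-1}$ of $U$. Otherwise they are at most $\delta_m$ apart, by the choice of $\mathcal R_{n,j}$. In both cases $d(\pi\xi,\pi\zeta)\le3\delta_{m-1}$.

To check (C2), let $(x_i)$ be a $\delta_m$-pseudo-orbit. Let $w^i$ be the $\PP_m$-itinerary of $x_i$, with the symbol in position $1$ replaced by $\PP_m[x_{i+1}]$. By (G1), $(w^i,x_i)\in Z_m$. The points $\xi^i=(w^i,x_i,0)$ satisfy $\pi\xi^i=x_i$ and $\sigma\xi^i\sim_m\xi^{i+1}$.

The maps $T_{n,m+1}\to T_{n,m}$ are bijective. If $f$ has shadowing, then $T_{m,m+1}\to\Gamma_m$ is onto by (G2), so all bonding maps are onto.

If $f$ has finite shadowing, let $v\in\Gamma_{m+1}$ and $L\in\N$. Take $x$ with $d(f^i(x),v_i)<\delta_m$ for $i\le L$. Let $w_i\in\PP_m$ contain $v_i$ for $i\le L$, and contain $f^i(x)$ for $i>L$. By (G1), $(w,x)\in Z_m$. So the image of $\Sigma_{m+1}$ lies in the closure of the projection of $\Sigma$ to $\Sigma_m$, and the tower is dense Mittag-Leffler.
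\end{proof}

Finite shadowing requires only countably many words to be realized. For nondegenerate maps, the points that realize them can be taken from $X$ itself.

\begin{Theorem}\label{bijective}
Let $f$ be a nondegenerate continuous map with finite shadowing on a Polish space $X$ with any admissible metric. Then there is a uniformly continuous equivariant bijection from the limit of a dense Mittag-Leffler tower onto $X$.
\end{Theorem}

\begin{proof}
By nondegeneracy, the points with finite orbit form a meager set, and each grand orbit $\bigcup_{k,l}f^{-k}(f^l(x))$ is a meager $F_\sigma$ set. By Baire's theorem, we can choose points $x_j$ with infinite orbits and distinct grand orbits $O_j$, such that each nonempty open set contains infinitely many $x_j$. The set $X'=X\setminus\bigcup_jO_j$ is dense, Borel and invariant. Define $\delta_n,\PP_n,\Gamma_n$ as above, except that $\PP_n$ now partitions $X'$. Then (G1) and (G2) still hold, with $x\in X$, and the limit of $(\Gamma_n)$ is identified with $X'$.

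For each $n\ge1$ and each word $v_0\dots v_L$ of $\Gamma_{n+1}$, the conditions $d(f^i(x),v_i)<\delta_n$, $i\le L$, define a nonempty open set. Assign to each such pair $(n,v)$ its own index $j$ with $x_j$ in that set, and put $n(j)=n$. For unassigned indices put $n(j)=1$. Since $X'$ is dense, there are Borel maps $c_j:O_j\to\PP_{n(j)}$ with $d(y,c_j(y))<\delta_{n(j)}$. The points $f^i(x_j)$ are distinct, so for assigned indices we may also require $c_j(f^i(x_j))\supseteq v_i$ for $i\le L$.

Choose a complete sequence $(\mathcal Q_{j,m})_m$ on $O_j$, with mesh at most $\delta_m$, such that $c_j$ is constant on cells and $f$ maps each cell into a cell of the same partition. To do so, use singletons on the forward orbit of $x_j$. Then apply Lemma~\ref{borel} successively to the sets of points that first enter this orbit at time $1,2,\dots$, refining the preimages of the partitions already chosen.

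Let $\Delta_{j,m}$ be the 1-step shift on $\mathcal Q_{j,m}$ with $Q\to Q'$ when $f(Q)\subseteq Q'$. All its points are itineraries, and the limit over $m$ is $O_j$. Put
\[
\Sigma_m=\Gamma_m\sqcup\bigsqcup_{n(j)<m}\Delta_{j,m}.
\]
Bond by inclusion of cells, except that $\Delta_{j,n(j)+1}$ is mapped to $\Gamma_{n(j)}$ by $c_j$, as (G1) permits. The limit is identified equivariantly with $X'\sqcup\bigsqcup_jO_j=X$, and (C1) holds as before. The image in $\Gamma_m$ of each word of $\Gamma_{m+1}$ is realized by the corresponding $x_j$. So the tower is dense Mittag-Leffler.
\end{proof}

\subsection{Obstructions to conjugacy}

\begin{Example}\label{theta}
There is a nondegenerate Lipschitz map $f$ with shadowing on a zero-dimensional complete metric space $X$ such that:
\begin{enumerate}
\item no limit of a Mittag-Leffler tower maps onto $X$ by a uniformly continuous equivariant bijection;
\item $f$ is not topologically conjugate to the limit of a dense Mittag-Leffler tower.
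\end{enumerate}
\end{Example}

\noindent{\em Construction:}
Let $C=\{0,1\}^\N$, where sequences first differing in position $n$ are at distance $2^{-n}$. On $\overline\N=\N\cup\{\infty\}$, let distinct $r,r'$ be at distance $2^{-\min\{r,r'\}}$. Join two points $\alpha,\beta$ by otherwise disjoint paths
\[
\alpha=a_{n,0},\,a_{n,1},\dots,\,a_{n,2^n}=\beta\qquad(n\in\N),
\]
the $n$th having edges of length $2^{-n}$. Let $A$ be the set of vertices with the path metric. It is countable and complete, and $d(\alpha,\beta)=\diam A=1$. Let $\gamma_0,\gamma_1,\dots$ list the constant maps $C\to A$ and the maps $y\mapsto a_{n,i+y_n}$, $i<2^n$. They are all 1-Lipschitz.

The space $X$ is the disjoint union of the sets $E_k=\{k\}\times\overline\N\times C$ for $k\in\N$, the set $A\times C$, a copy $C'$ of $C$, and $C$. Products carry the maximum metric, and points in different pieces are at distance $1$. Define
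\[
f(k,r,y)=(k+1,r-1,y)\ \text{ for }r>0,\qquad f(k,0,y)=(\gamma_k(y),y).
\]
Let $f$ send $(a,y)$ to the copy of $y$ in $C'$, send this copy to $y\in C$, and be the shift on $C$. Then $f$ is 2-Lipschitz and nondegenerate.

Consider a $\delta$-pseudo-orbit with $\delta\le1$. Up to its first term in $C$, its $y$-coordinates stay in one open $\delta$-ball. If it reaches $C$, its remaining part is $\delta$-shadowed by a point $y^*$ of that ball; otherwise take any $y^*$ in the ball. If its $r$-coordinate reaches $0$ at time $s$, put $r^*=s$; otherwise put $r^*=\infty$. As in the model $Y_0$, its $r$-coordinate at time $i$ is within $\delta$ of $r^*-i$. Replacing the coordinates $r,y$ of its first point, where present, by $r^*,y^*$ gives a point that $2\delta$-shadows it.

If (i) or (ii) failed, Lemma~\ref{tower} would give a separable ultrametric $u$ on $X$ of one of two kinds:
\begin{itemize}
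\item $u$ is uniformly finer than $d$, and $f$ has shadowing for $u$; or
\item $u$ is admissible, and $f$ has finite shadowing for $u$.
\end{itemize}
The set $Q=E_0\cup(\{\alpha\}\times C)\cup C'\cup C$ is $d$-compact. So in both cases there is $\eps>0$ such that
\begin{equation}\label{pieces}
x\in Q,\quad u(x,x')<\eps\quad\Longrightarrow\quad d(x,x')<1.
\end{equation}
Take the corresponding $\delta$ for $u$. Write $x\equiv x'$ for the equivalence relation $u(x,x')<\eps$. By separability there are distinct $y,z\in C$ with $u(y,z)<\delta$, say $y_n=0$ and $z_n=1$.

Fix $j$. Follow the orbit of $(0,j,y)$ until it is in $C'$, at time $j+2$, and continue with the orbit of $z\in C$. By \eqref{pieces}, a point that $\eps$-shadows the first $j+3+L$ terms has the form $(0,j,z')$, where $z'$ agrees with $z$ in its first $L$ symbols. Use an infinite shadow in the first case, and let $L\to\infty$ in the second. At time $j+1$ we obtain
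\[
(\gamma_j(y),y)\equiv(\gamma_j(z),z).
\]
As $j$ is arbitrary, $(a_{n,i},y)\equiv(a_{n,i+1},z)\equiv(a_{n,i+1},y)$ for all $i<2^n$. Hence $(\alpha,y)\equiv(\beta,y)$, which contradicts \eqref{pieces}. \qed

\begin{Example}\label{zigzag}
There is a countable compact system with shadowing that is not conjugate to the limit of any inverse sequence of 1-step shifts with surjective, continuous, equivariant bonding maps.
\end{Example}

\noindent{\em Construction:}
Take the compact alphabet consisting of isolated letters $\ell,r$ and two convergent sequences $b_n\to b_\infty$ and $c_n\to c_\infty$. Let $X$ be the set of infinite paths, with the shift map, for the edges
\[
b_nb_n,\quad c_nc_n,\quad b_nc_n,\quad b_{n+1}c_n\quad(n\in\overline\N),\qquad \ell b_\infty,\quad c_\infty r,\quad rr,
\]
where $\infty+1=\infty$. It is countable and compact.

Fix $N$ and identify all indices greater than $N$ with $\infty$. The first letters of a sufficiently fine pseudo-orbit $(x_i)$ give a path $w$ in the resulting finite graph, and the first $N$ letters of $x_i$ project to $w_i\dots w_{i+N-1}$. If $w$ avoids $b_\infty$ and $c_\infty$, it lies in $X$. Otherwise all its indices are at least $N$, and replacing them by $\infty$ gives a point of $X$. As $N$ is arbitrary, $X$ has shadowing.

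Suppose a representation as in the statement exists. By compactness, a long initial block at a high level defines a locally constant function $h$ on $X$ with fibers as small as we wish. Write $\overline v$ for the constant sequence at $v$. We may assume that $h$ determines the type ($\ell$, $b$, $c$ or $r$) of the first letter, and that $h(\overline{b_0})\ne h(\overline{b_\infty})$. The function $h$ depends only on the first $M$ letters, for some $M\ge1$. Since $X$ projects onto that level, any two $h$-itineraries can be spliced at a common symbol to give an $h$-itinerary.

Call $b_n$ \emph{good} if $h(\overline{b_n})=h(\overline{b_\infty})$, and likewise for $c_n$. Let $b_nc_m$ be an edge. If $b_n$ is good, splice $\ell\,\overline{b_\infty}$ at time $1$ with $b_n^M\overline{c_m}$. The only point with the resulting types is $\ell b_\infty^M\overline{c_\infty}$, so $c_m$ is good. If $c_m$ is good, splice $b_n^M\overline{c_m}$ at time $M$ with $c_\infty^M\overline r$. The only point with the resulting types is $b_\infty^Mc_\infty^M\overline r$, so $b_n$ is good.

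Letters with large index are good by continuity. Goodness therefore propagates along the zigzag $b_0,c_0,b_1,c_1,\dots$ back to $b_0$, a contradiction. \qed

\section{Applications}

\subsection{Ultrametric spaces and valued fields}

The classes in Theorem~\ref{main} are distinct, and both are larger than the class of uniformly locally compact spaces. Give distinct points of $H$ the distance $2^{-\min\{j,j'\}}$, where $j,j'$ are their first coordinates and $j=\infty$ at the point $\infty$. This space is not locally compact, yet finite shadowing implies shadowing for all its continuous maps. Next, give $\N\times\N$ the distance $2^{-j}$ between distinct points of row $j$, and distance $1$ between rows. Here the implication holds for uniformly continuous maps and fails for continuous ones. For homogeneous spaces the distinction disappears.

\begin{Corollary}
Let $G$ be a separable group with a left-invariant ultrametric. Finite shadowing implies shadowing for all uniformly continuous maps of $G$ if and only if $G$ is locally compact. In particular, the implication holds on $\mathbb Q_p$ and its finite extensions, and it fails on $\mathbb C_p$ and on $\mathbb Z^\N$.
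\end{Corollary}

\begin{proof}
The function $\nu$ is constant. If it is positive, then $G$ is complete, $K$ is empty and there is no critical sequence. Otherwise $K=G$ is infinite. Apply Theorem~\ref{main}.
\end{proof}

\subsection{Invariant measures}\label{measures}

\begin{Corollary}
Every continuous map with shadowing on a Polish space is a uniformly continuous factor of the limit of a tower with surjective bonding maps, by a map $\pi$ that induces bijections on periodic points and on invariant Borel probability measures. For each such measure, $\pi$ is an isomorphism of measure-preserving systems.
\end{Corollary}

\begin{proof}
In Theorem~\ref{polish}, the complement of $\Omega$ is a countable union of wandering open sets. It therefore contains no periodic point and is null for every invariant probability measure. On $\Omega$, the map $\pi$ is an equivariant Borel isomorphism onto $X$.
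\end{proof}

Finite alphabets do not suffice here, even for compact $X$. The shift on $[0,1]^\N$ has shadowing and its fixed points form an arc, which is not a continuous bijective image of a compact zero-dimensional space.

\begin{thebibliography}{99}

\bibitem{Beer} G. Beer, Between compactness and completeness, {\em Topology Appl.} 155 (2008), 503--514.

\bibitem{BP} N. C. Bernardes Jr. and A. Peris, On shadowing and chain recurrence in linear dynamics, arXiv:2305.02714.

\bibitem{Bourbaki} N. Bourbaki, {\em General Topology, Chapters 1--4}, Springer, 1989.

\bibitem{BDHM} N. Brodskiy, J. Dydak, J. Higes and A. Mitra, Dimension zero at all scales, {\em Topology Appl.} 154 (2007), 2729--2740.

\bibitem{DGS} U. B. Darji, D. Gon\c{c}alves and M. Sobottka, Shadowing, finite order shifts and ultrametric spaces, {\em Adv. Math.} 385 (2021), 107760; arXiv:2006.11224.

\bibitem{Goldblatt} R. Goldblatt, {\em Lectures on the Hyperreals}, Graduate Texts in Mathematics 188, Springer, 1998.

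\bibitem{GU} D. Gon\c{c}alves and B. B. Uggioni, Shadowing for local homeomorphisms, with applications to edge shift spaces of infinite graphs, arXiv:2305.13042.

\bibitem{GM} C. Good and J. Meddaugh, Shifts of finite type as fundamental objects in the theory of shadowing, {\em Invent. Math.} 220 (2020), 715--736.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie, {\em Publ. Math. IH\'ES} 11 (1961).

\bibitem{Kechris} A. S. Kechris, {\em Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Peng} D. Peng, Shadowing in dynamical systems: zero-dimensional extensions and inverse limits, arXiv:2606.14435.

\end{thebibliography}

\end{document}
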